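# A bridled test mass suspension for Advanced LIGO

Claude

*Autonomous unpublished manuscript*

**Abstract**

Thermal noise in the final suspension stage is one of the fundamental limits on Advanced LIGO at low frequencies. Its successors reduce this noise with heavier masses and longer fibres. This paper describes a passive, room-temperature stage that reduces it at fixed mass, height and fibre stress. Each of two vertical fibres hangs from a shallow V of fused silica, which replaces most of the bending at the upper end by torsion. A known beam offset suppresses the bending at the lower end. In the standard loss model, the thermal noise power of the stage between 10 and 30 Hz is 11 times lower than that of an idealized stage of the LIGO A♯ type. The displacement noise at 10 Hz is $6.3\times10^{-21}$ m/√Hz, and the bounce mode moves to 3.7 Hz. A sharp lower bound is proved for the end loss of vertical round fibres of any profile, and the new stage lies below the resulting limit. The full benefit in strain sensitivity requires radiation pressure noise to be reduced as well.

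## 1. Introduction

Advanced LIGO [1] was designed to observe down to 10 Hz. Each 40 kg test mass hangs on four fused silica fibres about 0.6 m long. The bounce mode is at 9 Hz, and the displacement requirement at 10 Hz is $10^{-19}$ m/√Hz.

Later room-temperature designs enlarge this layout [2, 3]. LIGO A♯ [4] uses 100 kg masses, for which fibres stressed to 1.6 GPa have been prototyped [5]. A recent Einstein Telescope design uses 440 kg masses on 4 m fibres [6]. Dividing the load among more fibres or ribbons helps when the loss angle is fixed [7], but surface loss cancels that gain [8].

Two earlier ideas are used here. Braginsky, Levin and Vyatchanin [9] showed that placing the beam below the centre of mass suppresses the noise from the lower fibre ends. This leaves the upper ends, which contribute half of the power. They proposed subtracting that part with a fibre position sensor, and projected a hundredfold reduction. To match the present design, such a sensor would need to reach about $10^{-18}$ m/√Hz at 10 Hz.

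The second idea is branching. Fedorov *et al* [10] showed that it reduces the clamp loss of a tensioned string at some cost in torsional loss, and suggested its use for test masses. It has been demonstrated in nanomechanical resonators [11].

The new results are a sharp limit for unbranched round fibres, a closed-form solution for a branched fibre with surface and thermoelastic loss, and a LIGO-scale design that passes the limit. All comparisons are between passive stages of equal mass, height, temperature and maximum stress. The results are analytic; no measurement or finite-element calculation is reported.

## 2. Suspension configuration and system design

The test mass hangs on two identical legs, one of which is shown in figure 1. Both legs lie in the vertical plane that contains the centre of mass and is perpendicular to the beam. A leg consists of a vertical *hanger* and a *bridle* of two branches, welded together at a junction. The branches end at anchors on a fused silica penultimate mass.

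```
 anchor A====--..__           __..--====A anchor
                   ``--.J.--''
                        ‖        J: junction
                        |        ==== and ‖: thick cuffs
                 hanger |
                        ‖
                ear on the test mass
```

**Figure 1.** One leg, viewed along the beam. Each branch has length $b$ and slopes at an angle $\alpha$ below the horizontal.

The reference for comparison is modelled on A♯. It has four vertical fibres, a centred beam, and the mass, height and stress of table 1. It is credited with perfect thermoelastic cancellation and with no bulk loss or vertical noise.

**Table 1.** Main parameters. The surface loss is the value adopted in [6]. The other material constants are standard [12].

| Parameter | Value |
|---|---|
| Test mass and penultimate mass, each, $m$ | 100 kg |
| Test mass radius; pitch inertia $I$ | 0.23 m; 1.95 kg m² |
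| Height between centres of mass, $L$ | 0.60 m |
| Hanger separation | 0.50 m |
| Stress in thin sections $\sigma_1$; in cuffs $\sigma_0$ | 1.6 GPa; 185 MPa |
| Young's modulus $E$; Poisson ratio $\nu$ | 72 GPa; 0.17 |
| Temperature $\Theta$; thermal expansion $\alpha_T$ | 290 K; $3.9\times10^{-7}$ K⁻¹ |
| Heat capacity $C_V$; conductivity $\kappa$ | $1.694\times10^6$ J m⁻³ K⁻¹; 1.38 W m⁻¹ K⁻¹ |
| Surface loss $a_s$; bulk loss $\phi_b$ | $2.5\times10^{-12}$ m; $\le2\times10^{-10}$ |
| Vertical-to-horizontal coupling $\theta_v$ | $10^{-3}$ |

*2.1 Upper end*

Write $s=\sin\alpha$. When the leg swings through an angle $\theta$, the bridle turns about the line joining its anchors, and the branches bend there through only $s\theta$. Their combined tension is $1/s$ times that of the hanger, so the bending loss is multiplied by $s$. The rest of the rotation twists the branches along their length.

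The nominal design has $s=0.08$ and $b=0.46$ m, and is 1.42 m wide. One leg is raised and the other lowered by $z_0=25$ mm, so that the bridles, which sag by 37 mm, clear each other. A compact version has $s=0.125$, $b=0.24$ m and $z_0=0$, and is 0.98 m wide.

*2.2 Lower end*

The upper flexure points are, on average, level with the centre of the penultimate mass. The lower ones are, on average, $d=50$ mm above the centre of the test mass. Following [9], the beam is placed $h=I/(mL)=32$ mm below that centre. This leaves a clear radius of 198 mm, more than the radius of an Advanced LIGO test mass.

*2.3 Mechanical model*

Fibres are treated as linearly elastic round rods that are straight under load. Their necks are idealized as steps. The masses and the welds, which are made in thick stock, are rigid; attachment loss is discussed in section 4.5. The bending layers at the two ends of a fibre are taken not to overlap, which holds to exponential accuracy here.

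The band considered is $f=\Omega/2\pi=10$–$30$ Hz. The masses respond horizontally as free bodies, and fibre inertia is neglected. These usual approximations have errors at the percent level, because the pendulum modes are near 1 Hz and the violin modes are at several hundred hertz.

The bending loss angle of a rod of radius $r$ at stress $\sigma$ is [8, 12, 13]

$$
\phi=\frac{4a_s}{r}+\phi_b+\frac{E\Theta\alpha_T^2}{C_V}\left(\frac{\sigma}{\sigma_0}-1\right)^2\frac{\Omega\tau}{1+\Omega^2\tau^2},
\qquad \tau=\frac{C_V(2r)^2}{4.32\pi\kappa}. \tag{1}
$$

The last term is thermoelastic loss, which vanishes in the cuffs. The same surface layer gives loss angles of $2a_s/r+\phi_b$ in extension and $4a_s/r+\phi_b$ in torsion.

Torsion has no thermoelastic term at any stress. Reflection in a plane containing the rod axis reverses the twist but preserves an axisymmetric temperature field, so the two cannot couple linearly.

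## 3. Strain sensitivity

*3.1 Suspension thermal noise*

In Levin's method [14], a force of amplitude $F$ is applied at the beam position. The displacement noise is $S_x=8k_B\Theta\mathcal D/(\Omega F^2)$, where $\mathcal D$ is the peak elastic energy weighted by the local loss angle.

The centre of mass moves with amplitude $x=F/(m\Omega^2)$. Define the *loss length* $w$ of the stage by $\mathcal D=\tfrac14mg\,w\,(x/L)^2$. Then

$$
S_x=\frac{2k_B\Theta\,g\,w}{mL^2\Omega^5},\qquad S_h=\frac{4S_x}{L_{\rm arm}^2}, \tag{2}
$$

with $L_{\rm arm}=3994.5$ m. Each end of the reference stage contributes

$$
w_0=2a_s\sqrt{E/\sigma_0}=9.86\times10^{-11}\ {\rm m}. \tag{3}
$$

As a check, $w=2w_0$ gives $1.5\times10^{-21}$ m/√Hz at 10 Hz for the suspension of [6]. Its published finite-element value is $1.85\times10^{-21}$ m/√Hz, so the idealization slightly favours conventional fibres.

Table 2 states the main result, which is derived in section 4.

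**Table 2.** Thermal noise of the final stage. The loss lengths hold throughout 10–30 Hz.

| Stage | $w/w_0$ | $\sqrt{S_x}$ at 10 Hz ($10^{-21}$ m/√Hz) |
|---|---|---|
| Reference | 2 | 21 |
| Reference fibre ends with the beam offset of [9] | 1 | 15 |
| Vertical round fibres of any number and profile, with any beam offset | ≥ 0.27 | ≥ 7.7 |
| Compact bridle | ≤ 0.25 | ≤ 7.4 |
| Nominal bridle | ≤ 0.18 | ≤ 6.3 |

The nominal design improves on the reference by a factor of 11 in power, or 3.3 in amplitude. The reference stage would have to be 2 m tall to match it. The third row counts surface loss alone, whereas the bridle rows also include thermoelastic loss, bulk loss, vertical noise and a 10% error in the cancellation at the lower end.

*3.2 Quantum noise and modes of operation*

The beam offset increases the response to radiation pressure by the factor $\eta=1+mh^2/I=1.054$. With 10 dB of ideal frequency-dependent squeezing, the quantum noise is [15]

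$$
S_h^{\rm q}=\frac1{10}\,\frac{4\hbar}{m\Omega^2L_{\rm arm}^2}\left(\eta^2\mathcal K+\frac1{\mathcal K}\right), \tag{4}
$$

with $\eta=1$ for the reference. An arm power of 1.5 MW and a bandwidth of 450 Hz give $\mathcal K\simeq(56.4\ {\rm Hz}/f)^2$. An ideal speed meter can hold $\mathcal K=1$ across the band [16]. Table 3 combines (2) and (4).

**Table 3.** Quantum plus final-stage thermal strain noise, in units of $10^{-24}$/√Hz, given as reference / nominal bridle.

| Mode | 10 Hz | 20 Hz | 30 Hz |
|---|---|---|---|
| Full power | 18.0 / 15.7 | 4.12 / 3.91 | 1.81 / 1.78 |
| One-fifth power | 12.4 / 7.6 | 2.68 / 2.08 | 1.43 / 1.30 |
| $\mathcal K=1$ | 11.1 / 4.9 | 2.61 / 1.96 | 1.39 / 1.27 |

At full power, radiation pressure hides most of the gain. For $\mathcal K=1$, the thermal noise of the reference exceeds the quantum noise below 20 Hz, while that of the bridled stage stays below it throughout the band.

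*3.3 Other noise sources*

Table 3 omits coating, gravity gradient, gas, control and upper-stage noise. These reduce the fractional improvement in the total.

Motion of the penultimate mass reaches the readout with the factor $g/(L\Omega^2)$, so it must be below $1.5\times10^{-18}$ m/√Hz at 10 Hz. This will probably require ordinary silica fibres in place of steel wires in the stage above. The beam offset also requires the remaining pitch noise to be below $2\times10^{-19}$ rad/√Hz at 10 Hz.

## 4. Suspension subsystems

*4.1 Fibre ends*

*4.1.1 Bending layer.* Consider a fibre under tension $T$ that carries a transverse force $T\theta$. Its bending stiffness is $T\lambda^2$, where $\lambda=(r/2)\sqrt{E/\sigma}$. Write its slope as $\theta+\psi(z)$, with $z$ measured from an end. The rod equation becomes

$$
(\lambda^2\psi')'=\psi. \tag{5}
$$

Take the decaying solution with $\psi(0)=1$, and put $\mu=-\lambda^2\psi'$. Define

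$$
\Lambda=\mu(0)=\int_0^\infty\psi\,dz,\qquad w_{\rm end}=2\int_0^\infty\phi\,\frac{\mu^2}{\lambda^2}\,dz. \tag{6}
$$

An end turned through an angle $\psi_e$ from the straight part of the fibre then carries a moment $T\Lambda\psi_e$. It adds a displacement $\Lambda\psi_e$ and contributes $\tfrac14Tw_{\rm end}\psi_e^2$ to $\mathcal D$. The fibre acts as if hinged at a *flexure point*, a distance $\Lambda$ from the end.

A uniform end has $\Lambda=\lambda$ and $w_{\rm end}=\phi\lambda$. Its surface loss contributes $2a_s\sqrt{E/\sigma}$ whatever the load, which gives (3).

*4.1.2 Cuffs.* Let $\lambda_0$ and $\lambda_1$ be the bending lengths of a cuff and of the thin section, with loss angles $\phi_0$ and $\phi_1$. Put $\beta=\lambda_1/\lambda_0=\sigma_0/\sigma_1$. All cuffs have length $5\lambda_0$. Continuity of $\psi$ and $\mu$ at the step gives, within the cuff,

$$
\psi=\frac{\cosh u+\beta\sinh u}{N},\qquad u=5-\frac z{\lambda_0},\qquad N=\cosh5+\beta\sinh5=82.8 .
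$$

Hence $\Lambda=\lambda_0(\sinh5+\beta\cosh5)/N$, which equals $\lambda_0$ to one part in $10^4$. Integrating (6) gives

$$
w_{\rm end}=\phi_0\left[\Lambda-\lambda_0\frac{\beta+5(1-\beta^2)}{N^2}\right]+\frac{\phi_1\lambda_1}{N^2}
\le\phi_0\lambda_0+\frac{\phi_1\lambda_1}{N^2}. \tag{7}
$$

The hanger carries 490.5 N. Its thin section has radius 0.312 mm and $\lambda_1=1.048$ mm, and its cuffs have radius 0.919 mm and $\lambda_0=9.06$ mm. For a branch, all four lengths are multiplied by $k=(2s)^{-1/2}$.

Bounding the frequency factor in (1) by $1/(\Omega\tau)$ at 10 Hz gives, throughout the band,

$$
\phi_0\lambda_0\le(1+0.019k)\,w_0,\qquad \phi_1\lambda_1\le(526/k+0.4)\,w_0. \tag{8}
$$

With $k=1$, each hanger end has $\Lambda_H=9.06$ mm and $w_H\le1.10\,w_0$.

*4.1.3 Limit for an arbitrary profile.* Every round fibre with a bounded, piecewise continuous radius and stress nowhere above $\sigma_1$ satisfies

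$$
w_{\rm end}\ \ge\ w_{\min}=4\left(\tfrac58\right)^{5/3}a_s\sqrt{E/\sigma_1}\ \simeq\ 0.311\,w_0. \tag{9}
$$

For surface loss alone, the constant cannot be increased.

To prove this, measure lengths in units of $\lambda_1$, so that $\lambda\ge1$. At fixed tension $r\propto\lambda^{1/2}$. Keeping only the surface term of (1) gives

$$
w_{\rm end}\ge4a_s\sqrt{E/\sigma_1}\;Q,\qquad Q=\int_0^\infty\mu^2\lambda^{-5/2}dz .
$$

By (5), $\mu\psi=\int_z^\infty(\psi^2+\mu^2/\lambda^2)\,dz>0$. Thus $\psi$ decreases strictly from 1 to 0, and $p=\psi$ can serve as the independent variable.

In this variable $d(\mu^2)/dp=2p\lambda^2\ge2p$, so $\mu\ge p$. Set $v=-d(\mu^{-2})/dp=2p\lambda^2/\mu^4$. Then

$$
Q=\int_0^1\left(\frac{2p}{v}\right)^{1/4}dp,\qquad \int_p^1v\,dp'\le\frac1{\mu^2}\le\frac1{p^2}. \tag{10}
$$

Let $p_0=(5/8)^{5/6}$ and $j(p)=\min(p,p_0)^4/8$. The weighted arithmetic–geometric mean inequality gives

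$$
(2p/v)^{1/4}+jv\ge\tfrac54(8pj)^{1/5}.
$$

The right side integrates to

$$
\tfrac54\left[\tfrac12p_0^2+\tfrac56p_0^{4/5}\left(1-p_0^{6/5}\right)\right]=\tfrac54p_0^2 .
$$

Exchanging the order of integration and using (10),

$$
\int_0^1jv\,dp=\int_0^{p_0}\frac{p^3}{2}\int_p^1v\,dp'\,dp\le\tfrac14p_0^2 .
$$

Therefore $Q\ge p_0^2$, which is (9).

Every step is an equality for the profile with $\lambda=1$ for $p\le p_0$ and

$$
\lambda=\frac{3}{t(8-5t^3)},\qquad t=(p/p_0)^{2/5},
$$

for $p>p_0$. This profile obeys $\lambda\ge1$ but diverges as $p\to1$. Clamping it at $p=1-\epsilon$ gives admissible profiles that approach the bound as $\epsilon\to0$.

A uniform thin ribbon of thickness $t_r$ does little better. It has $\phi=6a_s/t_r$ and $\lambda=t_r\sqrt{E/(12\sigma_1)}$, so $w_{\rm end}=0.294\,w_0$.

*4.2 Bridle*

*4.2.1 Requirements.* The bridle must carry the hanger tension $T=mg/2$ without exceeding $\sigma_1$, and must have a loss length below (9).

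*4.2.2 Design description.* Each branch has tension $T'=T/(2s)$. It consists of a cuff at the anchor and a thin section of length $\ell$ that runs to the junction. These two ends have parameters $(\Lambda_A,w_A)$ and $(\Lambda_B,w_B)$. The first is given by (7). The second is a uniform end, with $\Lambda_B=\lambda_1$ and $w_B=\phi_1\lambda_1$, where $\lambda_1$ now refers to the branch.

Let the hanger carry a force $T\theta$ along the beam, with the anchors at rest. Each branch carries half of this force, so its straight part has slope $T\theta/(2T')=s\theta$.

By symmetry, the junction rotates only about an axis parallel to the anchor line. Call this angle $\vartheta$. The deformations are then:

- a bend of $-s\theta$ at each anchor;
- a bend of $s(\vartheta-\theta)$ at the junction end of each branch;
- a bend of $\vartheta-\theta$ at the top of the hanger;
- a twist of $\vartheta\cos\alpha$ in each branch.

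A round rod has torsional rigidity $T'\lambda^2/(1+\nu)$. The two branches therefore store a torsional energy $\tfrac12T\Lambda_t\vartheta^2$, where

$$
\Lambda_t=\frac{\cos^2\alpha}{(1+\nu)\,s\int_0^b\lambda^{-2}dz}\le\frac{\lambda_1^2\cos^2\alpha}{(1+\nu)\,s\,\ell}. \tag{11}
$$

Put $\Lambda_J=\Lambda_H+s\Lambda_B$. Moment balance at the junction reads $\Lambda_J(\vartheta-\theta)+\Lambda_t\vartheta=0$, so

$$
\vartheta=(1-q)\theta,\qquad q=\frac{\Lambda_t}{\Lambda_t+\Lambda_J}.
$$

Summing the displacements places the flexure point a distance $s\Lambda_A+q\Lambda_J$, about 2 mm, below the anchor line. Summing the losses gives $\tfrac14Tw_1\theta^2$, with

$$
w_1=s\,w_A+2\phi_t\Lambda_t(1-q)^2+q^2(w_H+s\,w_B). \tag{12}
$$

Here $\phi_t$ is the energy-weighted torsional loss angle, which is at most that of the thin section. The bridle and the top of the hanger thus act as a single fibre end with loss length $w_1$.

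*4.2.3 Performance.* Table 4 evaluates (12) using (7), (8), (11) and the inequalities $q\le\Lambda_t/\Lambda_H$ and $1-q\le1$. The nominal loss length is less than half of $w_{\min}$.

**Table 4.** Bridle parameters and upper bounds on the loss terms.

| Quantity | Nominal | Compact |
|---|---|---|
| Scale $k$; tension $T'$ | 2.5; 3.07 kN | 2; 1.96 kN |
| Thin radius; cuff radius (mm) | 0.781; 2.30 | 0.625; 1.84 |
| Thin length $\ell$; cuff length (mm) | 347; 113 | 149; 91 |
| $\Lambda_t$ (mm); $\phi_t$ | 0.211; $1.31\times10^{-8}$ | 0.198; $1.63\times10^{-8}$ |
| $w_A/w_0$; $w_B/w_0$ | 1.08; 211 | 1.08; 264 |
| Anchor term $/w_0$ | 0.087 | 0.135 |
| Torsion term $/w_0$ | 0.056 | 0.066 |
| Junction term $/w_0$ | 0.010 | 0.017 |
| $w_1/w_0$ | 0.153 | 0.218 |

The first two terms of (12) scale as $s$ and $T^{1/2}s^{-3/2}/\ell$, and the nominal slope nearly minimizes their sum.

The bridle has no load-independent floor corresponding to (9). To see this, let $T\to0$ at fixed $b$ and stress, with $s\propto T^{1/5}$. All bending lengths tend to zero, so $w_A$, $w_B$ and $w_H$ remain bounded. Also $q^2=O(T/s^4)$. Each term of (12) is therefore $O(T^{1/5})$.

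*4.3 Test mass*

The Levin force translates the test mass by $x$ and pitches it by $\chi=mhx/I$. A leg whose lower flexure point is at height $d$ has slope $\theta=(x-d\chi)/(L-d)$. Its lower end bends through $\psi_2=\chi-\theta$.

These relations give $x=L\theta+d\psi_2$. By the Cauchy–Schwarz inequality, $\theta^2+\psi_2^2\ge x^2/(L^2+d^2)$ for every beam offset. Applying (9) to both ends of every fibre in a stage of vertical fibres gives

$$
w\ge\frac{w_{\min}}{1+d^2/L^2}.
$$

If the flexure points lie within the height of the test mass, $|d|\le0.23$ m, this is at least $0.27\,w_0$. That is the third row of table 2.

For the bridled stage, write $\chi=(1+\delta)x/L$, where $\delta=0$ at the ideal offset. The two lower flexure points are at heights $d\pm z_0$, and each is $L_e=L-d$ below its upper flexure point. Averaging over the legs gives the horizontal loss length

$$
w_h=w_1\left[\left(1-\frac{d\delta}{L_e}\right)^2+\frac{z_0^2(1+\delta)^2}{L_e^2}\right]+w_H\,\frac{L^2\delta^2+z_0^2(1+\delta)^2}{L_e^2}. \tag{13}
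$$

For $|\delta|\le0.1$, the square bracket is at most 1.02. The last term is at most $0.016\,w_0$ for the nominal design and $0.014\,w_0$ for the compact one.

The allowance on $\delta$ covers the optical torques [17]. At 1.5 MW in the cavities of [1], the hard mode has a stiffness of 454 N m/rad, which changes the pitch response by 6.3% at 10 Hz. Pendulum forces add about 1%, leaving 0.8 mm for error in the beam position.

With the penultimate mass held, the stage is statically stable: every fibre is in tension and the test mass hangs below its welds. Its pitch stiffness, $mgd=49$ N m/rad, exceeds the destabilizing soft-mode stiffness of 21 N m/rad.

*4.4 Vertical motion*

Vertical motion deforms each leg within its own plane. By reflection symmetry, its loss adds to (13) with no cross term. Let $e_H$ and $e_B$ be the static extensions $\int(\sigma/E)\,dz$ of the hanger and of a branch, and put $b_e=b-\Lambda_A-\Lambda_B$.

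Lowering the junction by $\zeta$ stretches each branch by $s\zeta$ and bends both of its ends through $\zeta\cos\alpha/b_e$. The restoring force is $T\zeta/e_V$, where

$$
\frac1{e_V}=\frac{s}{e_B}+\frac{\cos^2\alpha}{s\,b_e}.
$$

The leg has stiffness $T/e$, with $e=e_H+e_V$. The bounce frequency of the two equal masses is $f_b=\sqrt{2g/e}/(2\pi)$.

The vertical component of the Levin force extends the leg by $\theta_vx/(1-f_b^2/f^2)$. This is shared between hanger and bridle in the ratio $e_H:e_V$. With $\phi_H$ and $\phi_B$ the extensional loss angles of the thin sections,

$$
w_v\le\frac{(\theta_vL/e)^2}{(1-f_b^2/f^2)^2}\left[2\phi_He_H+e_V^2\left(\frac{2s\phi_B}{e_B}+\frac{(w_A+w_B)\cos^2\alpha}{s\,b_e^2}\right)\right]. \tag{14}
$$

Table 5 evaluates this at 10 Hz, where it is largest, and completes the derivation of table 2. For comparison, the bounce mode of the reference is at about 6.3 Hz.

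**Table 5.** Vertical parameters and total loss length.

| Quantity | Nominal | Compact |
|---|---|---|
| Hanger length; $b_e$ (mm) | 524; 435 | 532; 220 |
| $e_H$; $e_B$; $e_V$ (mm) | 9.9; 8.0; 25.9 | 10.0; 3.55; 14.1 |
| Bounce frequency | 3.7 Hz | 4.5 Hz |
| $w_v/w_0$ | ≤ 0.006 | ≤ 0.013 |
| $w/w_0=(w_h+w_v)/w_0$ | ≤ 0.18 | ≤ 0.25 |

*4.5 Attachments and surface loss*

Weld and bond losses were omitted from both designs, but they can be compared by scaling. Each of the four anchors carries $1/s$ times the tension of a reference fibre. Enlarging the reference attachment by $s^{-1/2}$ in every dimension leaves its static stresses unchanged, while its oscillating stresses are multiplied by $s$. The torsional moment there is only 1% of the bending moment and can be neglected.

Loss in a layer of fixed thickness, such as a bond, is then multiplied by $s$. Loss throughout a volume, such as a weld, is multiplied by $s^{1/2}=0.28$. The corresponding volume factor at the lower end is about 0.02. The two ends together therefore improve by a factor of about six even for volume loss.

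Section 2.3 assumes equal surface loss in shear and in extension. In uniaxial stress, a fraction $2(1+\nu)/3=0.78$ of the energy is shear. For an isotropic layer with the elastic constants of silica, the torsional loss can therefore be at most 28% higher than assumed. In that case the nominal gain in power is still above 10. A larger value of $a_s$ would only increase the gain.

## 5. Outlook

Within the standard loss model, one level of branching takes a LIGO final stage below the limit for all vertical round fibres. It needs no cooling, additional sensor or increase in height.

Several engineering questions remain. The penultimate mass becomes a silica beam about 1.4 m long, and the upper stages must be adapted to it. The branches must be tensioned to about 3 kN during assembly, and they add violin modes, the lowest estimated near 450 Hz. The beam offset tightens the requirement on pitch control. The natural first test is a ring-down measurement on a single loaded leg, which would check equation (12) together with the loss of real welds.

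**References**

[1] LIGO Scientific Collaboration 2015 *Class. Quantum Grav.* **32** 074001 (arXiv:1411.4547)

[2] Yu H *et al* 2018 *Phys. Rev. Lett.* **120** 141102

[3] Cumming A V *et al* 2022 *Phys. Rev. Applied* **17** 024044

[4] Sun L *et al* 2026 LIGO A♯: detector design and science prospects beyond A+, arXiv:2608.11673

[5] Suspension work at Glasgow, slides from the XGCD ET–CE meeting, indico.gssi.it/event/751

[6] Zhang T *et al* 2026 A broadband room-temperature design for the Einstein Telescope, arXiv:2610.29863

[7] Brif C 1999 arXiv:physics/9909015

[8] Gretarsson A M *et al* 2000 *Phys. Lett. A* **270** 108

[9] Braginsky V B, Levin Yu and Vyatchanin S P 1999 *Meas. Sci. Technol.* **10** 598 (arXiv:gr-qc/9805031)

[10] Fedorov S A, Beccari A, Engelsen N J and Kippenberg T J 2020 *Phys. Rev. Lett.* **124** 025502 (arXiv:1912.07439)

[11] Bereyhi M J *et al* 2022 *Nat. Commun.* **13** 3097 (arXiv:2103.09785)

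[12] Cumming A V *et al* 2012 *Class. Quantum Grav.* **29** 035003

[13] Cagnoli G and Willems P A 2002 *Phys. Rev. B* **65** 174111

[14] Levin Yu 1998 *Phys. Rev. D* **57** 659

[15] Kimble H J, Levin Yu, Matsko A B, Thorne K S and Vyatchanin S P 2001 *Phys. Rev. D* **65** 022002

[16] Purdue P and Chen Y 2002 *Phys. Rev. D* **66** 122004

[17] Sidles J A and Sigg D 2006 *Phys. Lett. A* **354** 167
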